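\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cores}{cores}

\begin{document}

\title[Fano fourfolds in homogeneous varieties]{Stable rationality of Fano fourfolds in homogeneous varieties, apart from cubic and Gushel-Mukai fourfolds}
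\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider all families of Fano fourfolds cut out by ample divisors in a rational homogeneous variety. For each family other than cubic and Gushel-Mukai fourfolds we decide whether the very general member is stably rational. It fails to be so in $23$ families, and these contain stably irrational members defined over $\Q$. Among the new cases are eight families of prime Fano fourfolds of index one, including the linear sections of $\Gr(3,6)$ and $\OG(2,7)$. All $23$ families degenerate to a fibre product of two conic bundles carrying a nonzero Brauer class.
\end{abstract}

\maketitle

\section{Introduction}\label{sIntro}

Varieties are complex unless another ground field is named.

\begin{definition}\label{dHomType}
Let $M=G/P$ be a rational homogeneous projective variety of dimension $4+c$, of any Picard rank. Let $L_1,\dots,L_c$ be ample divisor classes on $M$ such that $-K_M-\sum L_j$ is ample. A smooth fourfold
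\[
X=D_1\cap\dots\cap D_c\subset M,\qquad D_j\in|L_j|,
\]
will be called a \emph{Fano fourfold of homogeneous type}.
\end{definition}

Cubic fourfolds are of this type. So are Gushel-Mukai (GM) fourfolds, the sections of $\Gr(2,5)$ by a hyperplane and a quadric, and many of the fourfolds of index one found by K\"uchle \cite{Ku95}.

For Fano threefolds, stable rationality of the very general member of each family is decided by work of Hassett and Tschinkel \cite{HT19} and of Engel, de Gaay Fortman and Schreieder \cite{EGS25}. Much less is known in dimension four. B\"ohning and von Bothmer \cite{BB18} asked whether the degeneration method of \cite{Vo15}, \cite{CTP16} applies to GM fourfolds. They looked for degenerations to conic bundles with a nonzero unramified Brauer class, and proved that a natural class of such degenerations is empty. Quantum cohomology has since been used to prove irrationality of very general cubic fourfolds \cite{KKPY25}, GM fourfolds \cite{BMP26}, and four of K\"uchle's families \cite{Fa26}. Those proofs do not give stable irrationality.

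We do not settle stable rationality for GM fourfolds or for cubics. What we prove is that these are the only two families of homogeneous type for which the question remains. Every other family either is rational or has a degeneration of the kind sought in \cite{BB18}.

\begin{theorem}\label{tMain}
\leavevmode
\begin{enumerate}
\item In each of the $23$ families of Table \ref{tabMain}, the very general member has no decomposition of the diagonal. In particular it is neither stably rational nor retract rational. The same holds, over $\C$, for a Zariski dense set of members defined over $\Q$.
\item A general Fano fourfold of homogeneous type is rational, unless it belongs to one of these families or is a cubic or GM fourfold.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
 & $M$ & degrees of $L_1,\dots,L_c$\\ \hline
I & $\P^{4+c}$ & $(4)$; $(5)$; $(2,3)$; $(2,4)$; $(3,3)$;\\
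 & & $(2,2,2)$; $(2,2,3)$; $(2,2,2,2)$\\ \hline
II & $\Gr(2,5)$ & $(1,3)$; $(2,2)$\\
 & $\OG_+(5,10)$ & $(1,1,1,1,1,2)$\\
 & $\Gr(2,6)$ & $(1,1,1,2)$\\
 & $\LG(3,6)$ & $(1,2)$\\
 & $G_2/P_2$ & $(2)$\\
 & $\Gr(3,6)$ & $(1,1,1,1,1)$\\
 & $\OG(2,7)$ & $(1,1,1)$\\ \hline
III & $\P^2\times\P^3$ & $\OO(2,2)$; $\OO(2,3)$\\
 & $\P^2\times Q^3$ & $\OO(2,2)$\\
 & $\P^3\times\P^3$ & $\OO(1,1)\oplus\OO(2,2)$; $\OO(1,2)\oplus\OO(2,1)$\\
 & $\P^3\times Q^3$ & $\OO(1,1)\oplus\OO(2,1)$\\
 & $Q^3\times Q^3$ & $\OO(1,1)\oplus\OO(1,1)$
\end{tabular}
\medskip
\caption{The stably irrational families. Here $Q^3$ is the smooth quadric threefold, $\OG_+(5,10)$ the spinor tenfold, and $G_2/P_2$ the adjoint variety of $G_2$.}\label{tabMain}
\end{table}

Block I was known, see \cite{To16}, \cite{CL17}, \cite{HPT18b}, \cite{NO22}, \cite{Sk23}, \cite{LZ25}. In block III, the divisors in $\P^2\times\P^3$ are treated in \cite{HPT18a}, \cite{ABP18}. Further complete intersections in products of projective spaces are treated in \cite{FL26}, \cite{LX26}, and we claim no novelty for such ambient spaces. We include these cases because the proof covers them at no extra cost.

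The main new content is block II, which consists of prime Fano fourfolds of index one and degrees $15$, $20$, $24$, $28$, $32$, $36$, $42$, $56$. To our knowledge the three families with a factor $Q^3$ are new as well. The results of \cite{Yo25}, \cite{LZ25} on Grassmannians concern hypersurfaces of degree at least four. The last two families of block II are K\"uchle's types (c1) and (b8), whose irrationality was recently proved by Fay \cite{Fa26}. Part (2) of the theorem is a classification combined with known rationality constructions.

Here is the idea of the proof. We use the affine fourfolds
\[
\eta_0^2-s\eta_1^2=\lambda,\qquad \xi_0^2-s\xi_1^2=(\lambda-1)(\lambda-s^n).
\]
For $n=1$ this is the example of Hassett, Pirutka and Tschinkel \cite{HPT18a}, rewritten as a fibre product of two conic bundles. Its Brauer class vanishes at infinity. It is therefore enough to find this variety as an open subset of a degenerate fibre, whatever the singularities and the other components of that fibre may be. This principle is due to Schreieder \cite{Sch19}, and its affine form to Lange and Schreieder \cite{LS24}, see also \cite{LZ25}. We then rescale the coordinates on the big cell of $M$, so that each Pl\"ucker coordinate may be replaced by its part of lowest weight. A similar weighted rescaling is used for quartic hypersurfaces in \cite{BBPZ26}. What remains is to find presentations of the fourfolds above that can be written with these lowest weight parts.

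Section \ref{sMain} carries this out. The classification is in Appendix \ref{aList}.

\section{Products of conic bundles and weighted degenerations}\label{sMain}

In this section $k$ denotes an algebraically closed field of characteristic different from $2$.

\begin{definition}\label{dObstructed}
Let $V$ be a smooth variety over $k$, not necessarily proper. Let $\delta_V\in\CH_0(V_{k(V)})$ be the class of the generic point. We call $V$ \emph{obstructed} if no odd multiple of $\delta_V$ lies in the image of $\CH_0(V)$.
\end{definition}

An obstructed smooth projective variety has no decomposition of the diagonal. Hence it is neither stably rational nor retract rational \cite[\S 1]{CTP16}.

\begin{definition}\label{dReference}
Let $n\ge1$, and let $B$ be a nonempty open subset of the $(s,\lambda)$-plane over $k$ on which $s\lambda(\lambda-1)(\lambda-s^n)$ is invertible. Define $Z_n(B)\subset B\times\A^4$ by
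\begin{equation}\label{eZ}
\eta_0^2-s\eta_1^2=\lambda,\qquad \xi_0^2-s\xi_1^2=(\lambda-1)(\lambda-s^n).
\end{equation}
A \emph{reference variety} is a variety isomorphic to some $Z_n(B)$, or to the open subset $\{\eta_1\ne0\}$ of some $Z_1(B)$.
\end{definition}

A reference variety $U$ is a smooth irreducible fourfold. It carries the quaternion class
\[
\alpha=(s,\lambda-1)\in\Br(U).
\]
The right hand sides of \eqref{eZ} are norms from the extension defined by $\sqrt s$. So at every field-valued point of $U$ we have
\begin{equation}\label{eRelations}
(s,\lambda)=0,\qquad \alpha=(s,\lambda-1)=(s,\lambda-s^n).
\end{equation}

\begin{lemma}\label{lAlpha}
Let $U$ be a reference variety.
\begin{enumerate}
\item The class $\alpha$ is nonzero in $\Br k(U)$.
\item Let $E\supset k$ be complete for a discrete valuation $v$ that is trivial on $k$, with valuation ring $\OO_E$. If $P\in U(E)$ does not extend to a point of $U(\OO_E)$, then $\alpha(P)=0$.
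\end{enumerate}
\end{lemma}

\begin{proof}
The field $k(U)$ is the function field of a product of two conics over $k(s,\lambda)$. By Amitsur's theorem \cite[Thm.~5.4.1]{GS06}, applied twice, the kernel of $\Br k(s,\lambda)\to\Br k(U)$ is generated by $(s,\lambda)$ and $(s,(\lambda-1)(\lambda-s^n))$. Each of these two classes, and their sum, is ramified along $\lambda=0$ or along $\lambda=s^n$. The class $(s,\lambda-1)$ is unramified along both curves. It is nonzero because it is ramified along $\lambda=1$. This proves (1).

For (2), regard the coordinates of $P$ as elements of $E$. Recall that $-1$ is a square, so $(s,s)=0$. By Hensel's lemma, a unit is a square if its residue is a square, and the symbol of two units vanishes if the symbol of their residues does.

Suppose first that $(s,\lambda)\in B(\OO_E)$. If some $\xi_i$ or $\eta_i$ is not integral, then \eqref{eZ} shows that $T_0^2-\bar sT_1^2$ has a nontrivial zero over the residue field. Thus $s$ is a square and $\alpha(P)=0$. If all of them are integral, then $P\in Z_n(B)(\OO_E)$. The hypothesis on $P$ then forces $n=1$ and $\bar\eta_1=0$. In this case $\alpha(P)=(s,\lambda-s)$ is a symbol of units, and it reduces to $(\bar s,\bar\eta_0^2-\bar s)=0$.

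Now suppose that $(s,\lambda)\notin B(\OO_E)$. We use \eqref{eRelations} in each of the following cases.
\begin{itemize}
\item If $v(\lambda)>0$, then $\lambda-1$ is a square, so $\alpha(P)=0$.
\item If $v(\lambda)<0$, then $(\lambda-1)/\lambda$ is a square, so $\alpha(P)=(s,\lambda)=0$.
\item If $v(\lambda)=0<v(s)$, then $(\lambda-s^n)/\lambda$ is a square, so $\alpha(P)=(s,\lambda)=0$.
\item If $v(\lambda)=0>v(s)$, then $(\lambda-s^n)/s^n$ is a square, so $\alpha(P)=(s,s^n)=0$.
\end{itemize}
There remains the case $v(s)=v(\lambda)=0$. Here $(\bar s,\bar\lambda)$ lies outside $B$, so the field $\kappa=k(\bar s,\bar\lambda)$ has transcendence degree at most one over $k$. If $\bar s\in k$, then $s$ is a square. Otherwise $\bar s^n\ne1$, so one of $\lambda-1$ and $\lambda-s^n$ is a unit $u$. Then $\alpha(P)=(s,u)$ reduces to a class coming from $\Br\kappa$, and this group is zero by Tsen's theorem.
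\end{proof}

The next two statements are a form of the specialization method of \cite{Sch19}, \cite{LS24}. We include the short proofs.

\begin{proposition}\label{pReference}
Every reference variety is obstructed.
\end{proposition}

\begin{proof}
Let $U$ be a reference variety and $L=k(U)$. Define a homomorphism $\phi$ from the group of zero-cycles on $U_L$ to $\Br(L)[2]$ by
\[
\phi(P)=\cores_{L(P)/L}\alpha(P).
\]
We claim that $\phi$ factors through $\CH_0(U_L)$. Let $C\subset U_L$ be a closed integral curve and $g\in L(C)^*$. The reciprocity law \cite[Prop.~2.2]{Ro96} for the class $(g)\cup\alpha\in H^3(L(C),\Z/2)$ reads
\[
\sum_v\cores_{\kappa(v)/L}\,\partial_v\big((g)\cup\alpha\big)=0,
\]
where $v$ runs over the places of $L(C)/L$. A place with centre $P\in C$ contributes $v(g)[\kappa(v):L(P)]\,\phi(P)$, and these terms add up to $\phi(\operatorname{div}g)$. At a place with no centre on $C$, the class $\alpha$ vanishes over the completion by Lemma \ref{lAlpha}(2), so the residue is zero. This proves the claim.

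Since $\Br k=0$, the map $\phi$ vanishes on cycles defined over $k$. On the other hand $\phi(\delta_U)=\alpha$ has order two, by Lemma \ref{lAlpha}(1).
\end{proof}

\begin{lemma}\label{lSpecialize}
Let $R\subset\C$ be a discrete valuation ring of odd residue characteristic whose fraction field is finitely generated over $\Q$. Let $\XX\subset\A^N_R$ be defined by $N-4$ equations. Suppose that
\begin{enumerate}
\item the geometric special fibre of $\XX$ contains a reference variety $U$ as an open subscheme;
\item $\XX_\C$ is integral and birational to a smooth projective variety $X$.
\end{enumerate}
Then $X$ is obstructed.
\end{lemma}

\begin{proof}
Suppose not. Let $V$ be the smooth locus of $\XX_\C$. The group $\CH_0$ is a birational invariant of smooth projective varieties over any field of characteristic zero. So a smooth compactification of $V$ is not obstructed either. Restricting to $V$ gives a relation
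\[
e\,\delta_V=z_{\C(V)},\qquad e\text{ odd},\quad z\in\CH_0(V).
\]
This relation is defined over a finitely generated field. Discrete valuations extend to finitely generated field extensions. After enlarging $R$, we may therefore assume that the relation is defined over its fraction field $K$, and that $U$ is defined over its residue field $\kappa$.

By the Jacobian criterion, $\XX$ is smooth over $R$ at all points of $U$. Remove from the smooth locus of $\XX/R$ the points of the special fibre outside $U$. This gives a smooth integral $R$-scheme $\UU$ with fibres $V$ and $U$. Its local ring $A$ at the generic point of $U$ is a discrete valuation ring with fraction field $K(V)$ and residue field $\kappa(U)$. The specialization map for $\UU_A$,
\[
\CH_0(V_{K(V)})\longrightarrow\CH_0(U_{\kappa(U)}),
\]
does not require properness \cite[\S 20.3]{Fu98}. It sends $\delta_V$ to $\delta_U$, and cycles defined over $K$ to cycles defined over $\kappa$. After extending scalars to $\bar\kappa$, this contradicts Proposition \ref{pReference}.
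\end{proof}

We now look for equations of low degree for reference varieties.

\begin{definition}\label{dSystem}
A \emph{reference system} is a list of $N-4$ polynomials in $\Z[\frac12][x_1,\dots,x_N]$ whose zero scheme, over every field $k$ as above, contains a reference variety as an open subscheme.
\end{definition}

The equations \eqref{eZ} form a reference system. The property is preserved if we add a new variable $x$ together with an equation $x=h$, where $h$ is a polynomial in the old variables.

\begin{lemma}\label{lSystems}
Each of the following is a reference system.
\begin{enumerate}
\item[(A)] In the variables $s,y,\xi_1,\eta_0,\eta_1$:
\[
y\eta_0^2-sy\eta_1^2+s\xi_1^2+s-\tfrac14(y+s+1)^2=0.
\]
\item[(B)] In the variables $a,b,m,m',t_1,t_2$, with the abbreviation $r=\frac12(m-m')$:
\[
ab-mm'=r,\qquad b(t_1^2-r)=a(t_2^2-r+1).
\]
\item[(C)] In the variables $z,a,b,m,m',t_1,t_2$, with the same $r$:
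\[
ab-mm'=r,\qquad za-t_1^2=-r,\qquad zb-t_2^2=1-r.
\]
\item[(D)] In the variables $u,v,\xi_1,\eta_1,s,w$:
\[
4uv-\xi_1^2+\eta_1^2=4,\qquad w^2=(v+su)^2+(s-1)^2-s\xi_1^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(A) In \eqref{eZ} with $n=1$, substitute $\xi_0=\lambda-\frac12(y+s+1)$. The second equation becomes
\[
y\lambda+s\xi_1^2+s-\tfrac14(y+s+1)^2=0.
\]
Now eliminate $\lambda$ by means of the first.

(B) Work where $b\ne0$, and put $s=a/b$ and $\mu=\frac12(m+m')$. The equations become
\[
\mu^2-sb^2=r(r-1),\qquad t_1^2-st_2^2=r-s(r-1).
\]
Where $r\ne1$, put
\[
\lambda=\frac r{r-1},\qquad(\eta_0,\eta_1,\xi_0,\xi_1)=\frac{(\mu,b,t_1,t_2)}{r-1}.
\]
Since $\lambda-1=1/(r-1)$, we obtain \eqref{eZ} with $n=1$. So an open subscheme of (B) is isomorphic to $\{\eta_1\ne0\}\subset Z_1(B)$.

(C) Where $b\ne0$, the last equation determines $z$. Eliminating $z$ gives (B).

(D) Work where $s\ne0$, and put $\xi_0=v+su$ and $\eta_0=v-su$. The equations are then equivalent to
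\[
\xi_0^2-s\xi_1^2=w^2-(s-1)^2,\qquad \eta_0^2-s\eta_1^2=w^2-(s+1)^2.
\]
Put $d=s+1+w$ and $\lambda=s(s+1-w)/d$. Then $k(s,w)=k(s,\lambda)$, and
\[
\lambda=-\frac{s}{d^2}\big(w^2-(s+1)^2\big),\qquad
(\lambda-1)(\lambda-s^2)=\frac{s(s+1)^2}{d^2}\big(w^2-(s-1)^2\big).
\]
The two factors $-s/d^2$ and $s(s+1)^2/d^2$ are norms from $k(s,w)(\sqrt s)$, because $-1$ is a square. Multiply $\eta_0+\sqrt s\,\eta_1$ and $\xi_0+\sqrt s\,\xi_1$ by elements having these norms. This identifies an open subscheme of (D) with $Z_2(B)$ for a suitable $B$.
\end{proof}

\begin{remark}
Up to signs and scaling, (A) is the affine equation of the example in \cite{HPT18a}. Presentations of that example by three quadrics go back to \cite{HPT18b}. What matters about (C) is that its quadratic parts are three minors of a single $3\times3$ matrix.
\end{remark}

Let $M$ be a rational homogeneous variety of dimension $N=4+c$, with its split model over $\Q$. Let $\A^N\subset M$ be the big cell. A line bundle $L$ is trivial on $\A^N$, so its sections over $\Q$ form a space of polynomials $W(L)\subset\Q[x_1,\dots,x_N]$.

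\begin{definition}\label{dInitial}
Give the variables positive integer weights $w_1,\dots,w_N$. For a nonzero polynomial $f$, let $\ini(f)$ be its weighted homogeneous part of \emph{lowest} weight. Let $\ini W(L)$ be the span of all $\ini(f)$ with $0\ne f\in W(L)$.
\end{definition}

Since $\ini(fg)=\ini(f)\ini(g)$, we have
\begin{equation}\label{eProducts}
\ini W(L)\cdot\ini W(L')\subset\ini W(L+L').
\end{equation}

\begin{proposition}\label{pCriterion}
Let $L_1,\dots,L_c$ be ample on $M$. Suppose that for some choice of weights there is a reference system $g_1,\dots,g_c$ with $g_j\in\ini W(L_j)$. Then a very general complete intersection of divisors in $|L_1|,\dots,|L_c|$ is obstructed. So are the members of a Zariski dense set of smooth complete intersections defined over $\Q$.
\end{proposition}

\begin{proof}
Write $g_j=\sum_l\ini(f_{jl})$ with $f_{jl}\in W(L_j)$, and let $d_{jl}$ be the weight of $\ini(f_{jl})$. For $\tau\in\Q^*$ put
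\[
F_j=\sum_l\tau^{-d_{jl}}f_{jl},\qquad \tau\cdot x=(\tau^{w_1}x_1,\dots,\tau^{w_N}x_N).
\]
Then $F_j(\tau\cdot x)=g_j(x)+\tau h_j(\tau,x)$ for a fixed polynomial $h_j$ with rational coefficients. Fix an odd prime $p$, and take $\tau$ to be a sufficiently high power of $p$. Then
\[
F_j(\tau\cdot x)\in g_j+p\,\Z_{(p)}[x].
\]
Choose a basis $e_1,\dots,e_\ell$ of $\bigoplus_jW(L_j)$, scaled so that all components of all $e_i(\tau\cdot x)$ lie in $p\,\Z[x]$. For $\gamma\in\C^\ell$, let $X_\gamma\subset M$ be defined by the section
\[
(F_1,\dots,F_c)+\sum\gamma_ie_i.
\]
If $\gamma\in\Z^\ell$, put $R=\Z_{(p)}$. If the $\gamma_i$ are algebraically independent, let $R$ be the localization of $\Z[\gamma]$ at the prime ideal $(p)$.

In both cases, substituting $\tau\cdot x$ in the equations of $X_\gamma$ defines a scheme $\XX\subset\A^N_R$ with special fibre $\{g_1=\dots=g_c=0\}$. Its complex fibre is isomorphic to $X_\gamma\cap\A^N$. This fibre is nonempty, because $\XX$ is smooth over $R$ along the reference variety. Whenever $X_\gamma$ is a smooth fourfold it is connected, so Lemma \ref{lSpecialize} shows that it is obstructed. By Bertini's theorem this applies to all algebraically independent $\gamma$, and to a Zariski dense subset of $\Z^\ell$.
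\end{proof}

In the next three lemmas we go through Table \ref{tabMain}. When $M$ has Picard rank one we write $W=W(\OO(1))$. This space contains $1$ and the coordinates of the big cell. For a Grassmannian or a Lagrangian Grassmannian, the big cell is a space of matrices or of symmetric matrices, and $W$ is spanned by the minors of all sizes. When no weights are specified, all weights are $1$.

\begin{lemma}\label{lPrime}
The hypothesis of Proposition \ref{pCriterion} holds for the eight families of block II.
\end{lemma}

\begin{proof}
We begin with the four families of type $(1,\dots,1,2)$. Equation (A) is a quadratic polynomial in its five variables and the four monomials
\begin{equation}\label{ePath}
\eta_0y,\qquad y\eta_1,\qquad \eta_1s,\qquad s\xi_1.
\end{equation}
By \eqref{eProducts}, it suffices to name five of the coordinates $\eta_0,y,\eta_1,s,\xi_1$ and to choose weights so that these monomials lie in $\ini W$. The $N-5$ linear equations are then used to set the other coordinates equal to zero.

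\smallskip
\emph{$M=\OG_+(5,10)$.} The big cell consists of the skew $5\times5$ matrices $(m_{ij})$, and $W$ contains their five $4\times4$ Pfaffians. Put
\[
(\eta_0,y,\eta_1,s,\xi_1)=(m_{15},m_{34},m_{12},m_{45},m_{23}).
\]
Give these entries weight $1$ and the others weight $2$. The Pfaffians omitting the indices $2$, $5$, $3$, $1$ have the initial terms \eqref{ePath}.

\smallskip
\emph{$M=\Gr(2,6)$.} Use the matrix
\[
\begin{pmatrix}\eta_0&\eta_1&\xi_1&x_1\\ x_2&x_3&y&s\end{pmatrix},
\]
with the $x_i$ of weight $2$ and the other entries of weight $1$. The minors on the columns $13$, $23$, $24$, $34$ have the initial terms \eqref{ePath}.

\smallskip
\emph{$M=\LG(3,6)$.} Use the symmetric matrix
\[
\begin{pmatrix}y&x&\xi_1\\ x&s&\eta_0\\ \xi_1&\eta_0&\eta_1\end{pmatrix},
\]
with weight $1$ on the diagonal and weight $2$ off it. The minors $y\eta_0-x\xi_1$, $y\eta_1-\xi_1^2$, $s\eta_1-\eta_0^2$ and $s\xi_1-x\eta_0$ have the initial terms \eqref{ePath}.

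\smallskip
\emph{$M=G_2/P_2$.} The highest root defines a grading $\mathfrak g=\mathfrak g_{-2}\oplus\dots\oplus\mathfrak g_2$ of the Lie algebra of $G_2$. The pieces $\mathfrak g_2=\langle e\rangle$ and $\mathfrak g_{-2}=\langle f\rangle$ are lines. The piece $\mathfrak g_0$ is $\mathfrak{sl}_2\oplus\langle[f,e]\rangle$. The piece $\mathfrak g_{-1}$ is the space of binary cubics
\[
x=x_0S^3+3x_1S^2T+3x_2ST^2+x_3T^3,
\]
and $[f,e]$ acts on it by a nonzero scalar. The big cell of $M\subset\P(\mathfrak g)$ consists of the points $\exp(\operatorname{ad}(x+zf))\,e$. The components of this vector in $\mathfrak g_1$, $\mathfrak g_0$, $\mathfrak g_{-1}$ are
\[
[x,e],\qquad z[f,e]+\tfrac12(\operatorname{ad}x)^2e,\qquad z[x,[f,e]]+\tfrac16(\operatorname{ad}x)^3e.
\]
The term $(\operatorname{ad}x)^2e$ is a quadratic $\mathfrak{sl}_2$-covariant of $x$ with values in $\mathfrak g_0$. Hence it lies in $\mathfrak{sl}_2$ and is a multiple of the Hessian of $x$. The multiple is nonzero because $M$ spans $\P(\mathfrak g)$. So, besides $1$, $z$ and the $x_i$, the space $W$ contains
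\[
x_0x_2-x_1^2,\qquad x_1x_3-x_2^2,\qquad zx_i+(\text{a cubic form in }x).
\]
Give $z,x_0,x_3$ weight $1$ and $x_1,x_2$ weight $2$. Then $\ini W$ contains $x_2x_0$, $x_0z$, $zx_3$, $x_3x_1$. These are the monomials \eqref{ePath} for $(\eta_0,y,\eta_1,s,\xi_1)=(x_2,x_0,z,x_3,x_1)$.

\smallskip
We turn to the other four families.

\smallskip
\emph{$M=\Gr(2,5)$.} For the types $(1,3)$ and $(2,2)$ use, respectively, the matrices
\[
\begin{pmatrix}s&\eta_0&\xi_1\\ \eta_1&y&x\end{pmatrix},\qquad
\begin{pmatrix}s&\xi_0&\eta_0\\ \lambda&\xi_1&\eta_1\end{pmatrix}.
\]
In the first, give $s,y$ weight $1$ and the other entries weight $2$. Then $sy\in\ini W$, so (A) lies in $(\ini W)^3$. Take the system formed by $x=0$ and (A). In the second, give $s,\xi_1,\eta_1$ weight $1$ and the other entries weight $2$. Then $s\xi_1,s\eta_1\in\ini W$, so both equations \eqref{eZ} with $n=1$ lie in $(\ini W)^2$.

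\smallskip
\emph{$M=\Gr(3,6)$.} Use the matrix
\[
\begin{pmatrix}z&t_1&t_2\\ t_1'&a&m\\ t_2'&m'&b\end{pmatrix}.
\]
The five equations
\[
t_1'=t_1,\quad t_2'=t_2,\quad ab-mm'=r,\quad za-t_1t_1'=-r,\quad zb-t_2t_2'=1-r
\]
lie in $W$, and they define the same scheme as (C).

\smallskip
\emph{$M=\OG(2,7)$.} Take the quadratic form $X_1X_6+X_2X_7-X_3^2-X_4^2-X_5^2$. The big cell consists of the row spaces of
\[
\begin{pmatrix}
1&0&u_1&u_2&u_3&u\cdot u&u\cdot v+z\\
0&1&v_1&v_2&v_3&u\cdot v-z&v\cdot v
\end{pmatrix},
\]
where the dot is the standard scalar product. The space $W$ is spanned by the $2\times2$ minors of this matrix. Give $z,u_1,v_1$ weight $1$ and $u_2,u_3,v_2,v_3$ weight $2$. The elements
\[
u\cdot u,\quad v\cdot v,\quad u_2v_3-u_3v_2,\quad
v_2(u\cdot u)-u_2(u\cdot v-z),\quad v_3(u\cdot v+z)-u_3(v\cdot v)
\]
of $W$ have the initial parts $u_1^2$, $v_1^2$, $u_2v_3-u_3v_2$, $zu_2$, $zv_3$. Put $u=(t_1,a,m)$ and $v=(t_2,m',b)$. The initial parts become $t_1^2$, $t_2^2$, $ab-mm'$, $za$, $zb$. So all three equations (C) lie in $\ini W$.
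\end{proof}

\begin{lemma}\label{lProducts}
The conclusion of Proposition \ref{pCriterion} holds for the families of blocks I and III with $M\ne Q^3\times Q^3$.
\end{lemma}

\begin{proof}
A polynomial of small degree also represents a section of any larger degree.

In block I, use (A) for the types $(4)$ and $(5)$. For $(2,3)$, $(2,4)$ and $(3,3)$, add a variable $x$ with the equation $x=sy$, and replace the term $sy\eta_1^2$ of (A) by $x\eta_1^2$, as in \cite{NO22}, \cite{Sk23}. For $(2,2,2)$ and $(2,2,3)$ use (C). For $(2,2,2,2)$ use (C) and one further equation $x=0$.

Equation (A) has bidegree $(2,2)$ in $(s,y)$ and $(\xi_1,\eta_0,\eta_1)$. This settles $\P^2\times\P^3$. It also settles $\P^2\times Q^3$, since the three coordinates on the big cell of $Q^3$ are sections of $\OO(1)$. Adding an equation $x=0$ gives $\OO(1,1)\oplus\OO(2,2)$ on $\P^3\times\P^3$.

For the remaining two families, regard $r$ in (B) as an additional variable, subject to $2r=m-m'$. With respect to $(t_1,t_2,r)$ and $(a,b,m,m')$, the three equations have bidegrees $(0,2)$, $(2,1)$ and $(1,1)$. Proposition \ref{pCriterion} for $\P^3\times\P^4$ then gives the family in $\P^3\times Q^3$. Finally, eliminating $m'=m-2r$ leaves two equations in $(t_1,t_2,r)$ and $(a,b,m)$. They have bidegrees $(1,2)$ and $(2,1)$, which gives the second family in $\P^3\times\P^3$.
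\end{proof}

For the last family we pass to a birational model first.

\begin{lemma}\label{lQQ}
The conclusion of Proposition \ref{pCriterion} holds for intersections of two divisors of bidegree $(1,1)$ in $Q^3\times Q^3$.
\end{lemma}

\begin{proof}
Take for the first factor the quadric with affine equation $4uv-\xi_1^2+\eta_1^2=4$, and write $x=(1,u,v,\xi_1,\eta_1)$. Take for the second factor the quadric of
\[
q(z)=z_1^2+z_2^2+z_3z_4+z_5^2.
\]
A member $X$ of the family is given by two $5\times5$ matrices $A_0,A_1$. It consists of the pairs $(x,z)$ for which $z$ is $q$-orthogonal to $\Pi=\langle A_0x,A_1x\rangle$.

For general $A_0,A_1$, the space $\Pi$ is a nondegenerate plane over the function field of the first factor. The generic fibre of $X$ over that factor is the conic of $q|_{\Pi^\perp}$. Over $\C$, the form $q$ is the sum of $\langle1\rangle$ and two hyperbolic planes. The form $q|_\Pi\perp(-q|_\Pi)$ is also a sum of two hyperbolic planes. Witt cancellation gives
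\[
q|_{\Pi^\perp}\simeq\langle1\rangle\perp(-q|_\Pi).
\]
Thus $X$ is birational to the integral subvariety of $\A^6$ defined by
\begin{equation}\label{eQQ}
4uv-\xi_1^2+\eta_1^2=4,\qquad w^2=q(A_0x+sA_1x).
\end{equation}
Define integer matrices $A_0^\circ,A_1^\circ$ by
\[
A_0^\circ x+sA_1^\circ x=(v+su,\ s-1,\ \xi_1,\ -s\xi_1,\ 0).
\]
For these, \eqref{eQQ} is the system (D). Now let $p$ be an odd prime and take $A_i=A_i^\circ+p\,\Gamma_i$, where the entries of $\Gamma_0,\Gamma_1$ are either general integers or algebraically independent. Lemma \ref{lSpecialize} applies to \eqref{eQQ}, with $R$ as in the proof of Proposition \ref{pCriterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Part (1) follows from Proposition \ref{pCriterion} and Lemmas \ref{lPrime}, \ref{lProducts} and \ref{lQQ}. Part (2) is Theorem \ref{tList} in Appendix \ref{aList}.
\end{proof}

\begin{remark}\label{rGM}
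The argument for quadric sections narrowly misses GM fourfolds. For $\Gr(2,5)$ the space $\ini W$ has dimension $10$, and it contains $1$ and the six coordinates. This leaves room for only three of the four monomials \eqref{ePath}. Of course this is a limitation of our construction, and it is no evidence that GM fourfolds are stably rational. We have also left aside those of K\"uchle's fourfolds that are not complete intersections in a homogeneous variety.
\end{remark}

\appendix

\section{The list of Fano fourfolds of homogeneous type}\label{aList}

This appendix proves the second half of Theorem \ref{tMain}.

\begin{theorem}\label{tList}
Let $M$ and $L_1,\dots,L_c$ be as in Definition \ref{dHomType}, and let $X$ be general. Then $X$ is rational, or a cubic fourfold, or a GM fourfold, or a general member of a family in Table \ref{tabMain}.
\end{theorem}

If $c=0$ then $X=M$ is rational, so we assume $c\ge1$. Three ambient spaces can be replaced by larger ones. A quadric is a general divisor of degree two in a projective space. The symplectic Grassmannian $\IG(2,6)$ is a general hyperplane section of $\Gr(2,6)$. The flag variety $\Fl(1,3;4)$ is a general divisor of bidegree $(1,1)$ in $\P^3\times\P^3$. In each case all sections of the $L_j$ extend to the larger space.

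\begin{proposition}\label{pRankOne}
Theorem \ref{tList} holds if $M$ has Picard rank one.
\end{proposition}

\begin{proof}
The degrees of the $L_j$ add up to less than the Fano index of $M$. So the index is at least $c+1=\dim M-3$. The dimensions and indices of all $G/P$ of Picard rank one are tabulated in \cite{Sn89}. Apart from projective spaces, quadrics and $\IG(2,6)$, the inequality leaves the following varieties and degrees.
\[
\begin{array}{l|c|c|l}
M&\dim M&\text{index}&\text{degrees}\\ \hline
\Gr(2,5)&6&5&(1,1);\ (1,2);\ (1,3);\ (2,2)\\
\OG_+(5,10)&10&8&(1^6);\ (1^5,2)\\
\Gr(2,6)&8&6&(1^4);\ (1^3,2)\\
\LG(3,6)&6&4&(1,1);\ (1,2)\\
G_2/P_2&5&3&(1);\ (2)\\
\Gr(2,7)&10&7&(1^6)\\
\Gr(3,6)&9&6&(1^5)\\
\OG(2,7)&7&4&(1^3)
\end{array}
\]
The linear sections in the first five rows are the quintic del Pezzo fourfold and the Mukai fourfolds of genus $7$, $8$, $9$, $10$. Their rationality is classical, see \cite{Ro49} and the table in \cite{St20}. The general linear section of $\Gr(2,7)$ of codimension six is rational by Bolognesi, Ciliberto and Verra \cite{BCV26}. Type $(1,2)$ in $\Gr(2,5)$ is the GM fourfold. The other entries make up block II.

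In projective space we may omit the linear equations. What is left is $\P^4$, the quadric and the intersection of two quadrics, which are rational, together with the cubic and block I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tList}]
By Proposition \ref{pRankOne}, we may assume that $M$ has Picard rank $\rho\ge2$. Let $G$ act faithfully. Then $M$ is described by $\rho$ marked nodes in the Dynkin diagram of $G$. Removing the $i$-th mark gives a fibration $\pi_i\colon M\to M_i$. Its fibre $F_i$ is homogeneous of Picard rank one. Restricting $-K_M-\sum L_j$ to $F_i$ shows that $F_i$ has index at least $c+1$.

Suppose that some $F_i$ is a projective space on which every $L_j$ has degree one. Then the generic fibre of $X\to M_i$ is a nonempty linear space, so $X$ is rational. This happens in particular if $\dim F_i\le c$, since the index of $F_i$ is at most $\dim F_i+1$, with equality only for projective space. So we may assume that $\dim F_i\ge c+1$ for all $i$.

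The dimension of $M$ is the number of positive roots whose support contains a marked node. The dimension of $F_i$ is the number of those containing the $i$-th marked node and no other. Hence
\[
\rho(c+1)\le\sum_i\dim F_i\le\dim M=c+4.
\]
By considering highest roots, we see that the second inequality is an equality exactly when the marks lie in different components of the diagram. In that case $M=\prod F_i$. In all cases $\rho=2$ and $c\le2$.

If $M$ is not a product, then $G$ is simple, $c=1$ and $F_1\simeq F_2\simeq\P^2$. So $G$ acts transitively on the threefold $M_1$, which is $\P^3$ or $Q^3$. Therefore $G$ has type $A_3$ or $B_2$. The full flag variety of $B_2$ has dimension four, so the type is $A_3$. As both fibres are planes, $M=\Fl(1,3;4)$, which we have replaced by $\P^3\times\P^3$.

If $M$ is a product, there are five possibilities. In the following table we omit the choices for which all $L_j$ have degree one on the same projective space factor, as these are rational.
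\[
\begin{array}{l|c|l}
M&-K_M&L_1\oplus\dots\oplus L_c\\ \hline
\P^2\times\P^3&(3,4)&\OO(2,2);\ \OO(2,3)\\
\P^2\times Q^3&(3,3)&\OO(2,1);\ \OO(2,2)\\
\P^3\times\P^3&(4,4)&\OO(1,1)\oplus\OO(2,2);\ \OO(1,2)\oplus\OO(2,1)\\
\P^3\times Q^3&(4,3)&\OO(1,1)\oplus\OO(2,1)\\
Q^3\times Q^3&(3,3)&\OO(1,1)\oplus\OO(1,1)
\end{array}
\]
For $\OO(2,1)$ on $\P^2\times Q^3$, the generic fibre of $X\to\P^2$ is a smooth hyperplane section of $Q^3$. Any line in $Q^3$ meets it in a rational point, so $X$ is rational. The other seven entries make up block III.
\end{proof}

\end{document}
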